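# Discriminants of convex curves and best approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Shapiro proved that the pair $(\mathbb P^n,D_\gamma)$, where $D_\gamma$ is the discriminant of a closed convex curve $\gamma$, does not depend on $\gamma$ up to homeomorphism. We give a short self-contained proof. Each convex curve identifies $\mathbb P^n$ with a projective space of functions on the circle. Given two curves, we send each function of the first space to its best relative approximation in the second. The inverse map is given by the same rule.

## §0. Preliminaries and results

**Definition.** Let $S^1=\mathbb R/\pi\mathbb Z$, and let $\mathbb P^n$ be the real projective space of dimension $n\ge1$. A smooth curve $\gamma:S^1\to\mathbb P^n$ is *convex* if it meets every hyperplane at most $n$ times, counting multiplicities.

**Definition.** Write $L^k_t=L^k_t(\gamma)$ for the $k$-dimensional osculating subspace of a convex curve $\gamma$ at the moment $t$. The *discriminant* of $\gamma$ is $D_\gamma=\bigcup_{t}L_t^{n-2}$.

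The following result of B. Shapiro [Sh] settled a question of V. Arnold [Ar2].

**Main proposition.** *a) For any two convex curves $\gamma_1,\gamma_2:S^1\to\mathbb P^n$ there is a homeomorphism of $\mathbb P^n$ taking $L^k_t(\gamma_1)$ onto $L^k_t(\gamma_2)$ for all $k$ and $t$. In particular, $(\mathbb P^n,D_{\gamma_1})$ and $(\mathbb P^n,D_{\gamma_2})$ are homeomorphic.*

*b) If $\gamma$ is convex, then $\mathbb P^n\setminus D_\gamma$ has $[\frac n2]+1$ connected components. For odd $n$ each of them deformation retracts onto a circle. For even $n$ one of them is an open cell and each of the others deformation retracts onto a circle.*

**Remark.** In the arXiv version of [Sh] the words "even" and "odd" are interchanged in the statement of b), though not in its proof. The form above is the correct one: a conic divides $\mathbb P^2$ into a disc and a Möbius band.

The proof in [Sh] filters $\mathbb P^n$ by the number of osculating hyperplanes through a point. It projects the curve to intersections of such hyperplanes, and describes each layer of the filtration as a fibration with convex fibers. These fibrations are shown to be trivial using M. Shapiro's theorem [MSh] on the components of the space of convex curves. The homeomorphism is then extended from layer to layer. I know of no other published proof.

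Here the homeomorphism is defined on all of $\mathbb P^n$ at once, with no filtration, fibration or deformation of curves. A point $p$ is replaced by a function $f$ whose zeros record the osculating hyperplanes of $\gamma_1$ through $p$. Among the functions $g$ attached in the same way to $\gamma_2$, we take the one for which $g/f$ is positive and
$$\frac{\max (g/f)}{\min (g/f)}$$
is least. The condition characterizing this $g$ is symmetric in $f$ and $g$, so the map is a bijection. The condition is also closed, so the map is continuous.

The ingredients are classical, and all of them are proved below.

- The logarithm of the displayed ratio is Hilbert's projective metric, see [Bi].
- Condition (ii) in §1 is a version of Chebyshev's alternation criterion. The existence and uniqueness arguments adapt the standard ones, see [Ch]. Karlin's theorem on polynomials oscillating between two functions [Ka] is a close relative.
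- Lemma 1.1 b) is a variant of Krein's theorem on prescribed zeros, see [KS].
- Lemma 1.3 is the known convexity of the dual curve [Ar1], obtained here from Pólya's criterion [Po], [Co].
- Zeros of functions as "roots" of a point, and the factorization of binary forms used for part b), already appear in [Sh].

What I have not found in the literature is the use of the symmetry of best approximation to compare two curves. The conjecture of [Sh] that the pairs are diffeomorphic is not addressed here.

## §1. Proofs

### Generalities on Chebyshev spaces

**Notation.** Let $E$ be the space of smooth functions $f:\mathbb R\to\mathbb R$ with $f(t+\pi)=(-1)^nf(t)$, with the topology of uniform convergence of derivatives up to order $n$. Let $\sharp f\in\{0,1,\dots,\infty\}$ be the number of zeros of $f$ on $S^1$, counted with multiplicities.

Suppose that $f,g\in E$, that $\sharp f<\infty$, and that $g$ vanishes at each zero of $f$ to at least the same order. Then $g/f$ extends to a smooth function on $S^1$, which we denote by the same symbol.

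**Definition.** A *Chebyshev space* is an $(n+1)$-dimensional subspace $V\subset E$ such that $\sharp f\le n$ for all nonzero $f\in V$.

**1.1. Lemma.** *Let $w\in E$ and $\sharp w\le n$.*

*a) Every $\tilde w\in E$ close enough to $w$ has $\sharp\tilde w\le n$.*

*b) Every Chebyshev space $W$ contains $\rho w$ for some smooth positive function $\rho$ on $S^1$.*

*Proof.* a) Surround the zeros of $w$ by disjoint closed arcs, so that $w^{(m)}\neq0$ on the arc around a zero of multiplicity $m$. If $\tilde w$ is close to $w$, it has no zeros outside the arcs, and $\tilde w^{(m)}\ne0$ on the corresponding arc. By Rolle's theorem it has at most $m$ zeros there.

b) Take $s\in S^1$ with $w(s)\ne0$. Require a function in $W$ to vanish at each zero of $w$ to at least the same order, and at $s$ to order at least $n-\sharp w$. These $n$ linear conditions have a nonzero solution $v_s$. Since $\sharp v_s\le n$, it has no further zeros. Hence $v_s/w$ does not vanish on the connected set $S^1\setminus\{s\}$, and we may assume that it is positive there. Take $\rho=(v_s+v_{s'})/w$ for two distinct such points $s,s'$. ∎

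### Best approximation

Fix two Chebyshev spaces $V$ and $W$.

**Definition.** Let $f\in V$ and $g\in W$ be nonzero, and let $0<a\le b$. We say that *$g$ matches $f$ on $[a,b]$* if

(i) $a\le g/f\le b$ outside the zeros of $f$;

(ii) $\sharp(g-uf)>n$ for every smooth $u:S^1\to[a,b]$.

We say that $g$ *matches* $f$ if this holds for some $[a,b]$.

By (i), $f$ and $g$ have the same zeros with the same multiplicities. Thus $g/f$ is a smooth function from $S^1$ to $[a,b]$.

**1.2. Theorem.** *Every nonzero $f\in V$ is matched by some $g\in W$, unique up to a positive factor. The map $[f]\mapsto[g]$ is a homeomorphism $\mathbb P(V)\to\mathbb P(W)$ which preserves zeros and their multiplicities.*

*Proof.* **Symmetry.** Let $g$ match $f$ on $[a,b]$. Then $f$ matches $g$ on $[1/b,1/a]$, because $f-g/u=-(g-uf)/u$. Also $-g$ matches $-f$, and $\lambda g$ matches $f$ on $[\lambda a,\lambda b]$ for $\lambda>0$.

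**Existence.** The sets $\{g\in W:\ 1\le g/f\le b\}$ are compact and increase with $b$. By 1.1 b) they are nonempty for large $b$. Take the least $b$ for which the set is nonempty, and take $g$ in it. We claim that $g$ matches $f$ on $[1,b]$.

If $b=1$, then $g=f$ and the claim is clear. Let $b>1$, and suppose that $\sharp(g-uf)\le n$ for some smooth $u:S^1\to[1,b]$. By 1.1 a) we can move $u$ slightly towards the constant $(1+b)/2$ and assume that $1<u<b$. By 1.1 b), $W$ contains $\rho(g-uf)$ for some positive $\rho$, which we scale so that $\rho<1$. Then $\tilde g=g-\rho(g-uf)$ lies in $W$, and
$$\frac{\tilde g}f=(1-\rho)\,\frac gf+\rho\,u$$
takes values in the open interval $(1,b)$. Since $S^1$ is compact, this contradicts the minimality of $b$.

**Uniqueness.** Let $g$ and $\tilde g$ match $f$. After rescaling, and interchanging them if necessary, they do so on $[1,b]$ and $[1,\tilde b]$ with $\tilde b\le b$. Condition (ii) for $g$ with $u=\tilde g/f$ gives $\sharp(g-\tilde g)>n$. Since $g-\tilde g\in W$, we get $g=\tilde g$.

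**Continuity.** Choose norms in $V$ and $W$. By the three steps above, applied also with $V$ and $W$ interchanged, matching is a bijection between the unit spheres which commutes with $-1$. The spheres are compact, so it suffices to show that the graph of this bijection is closed.

Let $f_j\to f$ and $g_j\to g$ in the unit spheres, with $g_j$ matching $f_j$ on $[a_j,b_j]$. If $a_j\to0$ along a subsequence, then along it $g_j-a_jf_j\to g$. As $\sharp(g_j-a_jf_j)>n\ge\sharp g$, this contradicts 1.1 a). So the $a_j$ are bounded away from zero, and by symmetry so are the $1/b_j$. Passing to a subsequence, we get $a_j\to a$ and $b_j\to b$ with $0<a\le b<\infty$.

Condition (i) passes to the limit. To check (ii), write $u=a+(b-a)\varphi$ with a smooth $\varphi:S^1\to[0,1]$, and put $u_j=a_j+(b_j-a_j)\varphi$. Then $\sharp(g_j-u_jf_j)>n$ and $g_j-u_jf_j\to g-uf$. By 1.1 a), $\sharp(g-uf)>n$. Thus $g$ matches $f$. ∎

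### The Chebyshev space of a convex curve

Lift a convex curve $\gamma$ to a smooth curve $\Gamma:\mathbb R\to\mathbb R^{n+1}$ of unit vectors, so that $\Gamma(t+\pi)=\pm\Gamma(t)$. We identify $L^k_t$ with the linear span of $\Gamma(t),\dots,\Gamma^{(k)}(t)$, and put $L_t^{-1}=0$. For $p\in\mathbb R^{n+1}$ define
$$f_p(t)=\det\big(p,\Gamma(t),\Gamma'(t),\dots,\Gamma^{(n-1)}(t)\big).$$

**1.3. Lemma.** *a) For $0\le k\le n+1$, the function $f_p$ vanishes at $t$ to order at least $k$ if and only if $p\in L_t^{n-k}$.*

*b) The map $p\mapsto f_p$ is an isomorphism of $\mathbb R^{n+1}$ onto a Chebyshev space $V_\gamma$.*

*Proof.* Let $s\neq t$ in $S^1$ and $0\le k\le n$. By convexity, no nonzero covector annihilates all of
$$\Gamma(s),\dots,\Gamma^{(k)}(s),\ \Gamma(t),\dots,\Gamma^{(n-k-1)}(t).$$
So these $n+1$ vectors form a basis. In particular, $\dim L^k_s=k+1$ as a linear space, and
$$L^k_s\cap L_t^{n-k-1}=0.\tag{1}$$

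a) Write $f_p(t)=\langle\nu(t),p\rangle$. Then $\langle\nu,\Gamma^{(i)}\rangle=0$ for $i<n$, and $\langle\nu,\Gamma^{(n)}\rangle\ne0$. Differentiating the vanishing pairings repeatedly gives
$$\langle\nu^{(j)},\Gamma^{(i)}\rangle=\begin{cases}0,& i+j<n,\\ (-1)^j\langle\nu,\Gamma^{(n)}\rangle\ne0,& i+j=n.\end{cases}$$
Hence the covectors $\nu(t),\dots,\nu^{(k-1)}(t)$ are independent and annihilate $L_t^{n-k}$. By a dimension count, $L_t^{n-k}$ is their common kernel.

b) The map is injective by a) with $k=n+1$. Given $p\ne0$, choose $s$ with $f_p(s)\ne0$, and put $g_k=f_{\Gamma^{(k)}(s)}$ for $0\le k\le n$. Then $f_p$ is a nontrivial linear combination of $g_0,\dots,g_n$.

The Wronskians $\operatorname{Wr}(g_0,\dots,g_k)$ have no zeros on the interval $(s,s+\pi)$. Indeed, a zero at $t$ would give a nonzero $q\in L^k_s$ for which $f_q$ vanishes at $t$ to order at least $k+1$. By a), this contradicts (1).

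Now apply Pólya's criterion: if $\operatorname{Wr}(g_0,\dots,g_k)\ne0$ on an interval for all $k\le n$, then a nontrivial combination of $g_0,\dots,g_n$ has at most $n$ zeros there, with multiplicities. This follows by induction on $n$. Dividing by $g_0$ and differentiating loses at most one zero by Rolle's theorem, and the hypothesis is inherited because
$$\operatorname{Wr}(g_0,\dots,g_k)=g_0^{k+1}\operatorname{Wr}\big((g_1/g_0)',\dots,(g_k/g_0)'\big).$$
Thus $f_p$ has at most $n$ zeros on $S^1$.

Finally, $f_p(t+\pi)=\varepsilon f_p(t)$ with a sign $\varepsilon$ independent of $p$. For $p=\Gamma(0)$ the function $f_p$ has a zero of order $n$ at $0$, and hence no other zero on $S^1$. This forces $\varepsilon=(-1)^n$, so $V_\gamma\subset E$. ∎

### Proof of the main proposition

a) By 1.3, $\mathbb P^n$ is identified with $\mathbb P(V_{\gamma_i})$, and $L^k_t(\gamma_i)$ with the set of functions vanishing at $t$ to order at least $n-k$. Theorem 1.2 for $V_{\gamma_1}$ and $V_{\gamma_2}$ gives the required homeomorphism.

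b) The functions $F(\cos t,\sin t)$, where $F$ is a real binary form of degree $n$, constitute a Chebyshev space $W$. By 1.2 and 1.3, $\mathbb P^n\setminus D_\gamma$ is homeomorphic to the set of forms in $\mathbb P(W)$ with no multiple real root. This set is the disjoint union of the open sets $X_m$ of forms with exactly $m$ real roots, all simple. Here $m=n,n-2,\dots$ takes $[\frac n2]+1$ nonnegative values.

Simple roots depend continuously on the form, so splitting off the real linear factors gives a homeomorphism
$$X_m\cong C_m\times Q_{n-m}.$$
Here $C_m$ is the space of $m$-point subsets of $S^1$, and $Q_d$ is the set of positive definite forms $F$ of degree $d$ with $F(1,0)=1$. For even $d$ the set $Q_d$ is a nonempty open convex subset of a $d$-dimensional affine space, hence an open cell. So $X_0$, which occurs exactly when $n$ is even, is an open cell.

Let $m\ge1$. Represent a point of $C_m$ by numbers $t_1<\dots<t_m<t_1+\pi$ with mean $\bar t$, and move each $t_i$ linearly to
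$$\bar t+\Big(i-\frac{m+1}2\Big)\frac\pi m .$$
This motion preserves the inequalities. It commutes with the change of representative $(t_1,\dots,t_m)\mapsto(t_2,\dots,t_m,t_1+\pi)$, so it is well defined on $C_m$. It is a deformation retraction of $C_m$ onto the circle of equally spaced configurations. Therefore $X_m$ is connected and deformation retracts onto a circle. ∎

## References

[Ar1] V. I. Arnold, *On the number of flattening points on space curves*, Amer. Math. Soc. Transl. Ser. 2, **171** (1996), 11–22.

[Ar2] V. I. Arnold, *Topological problems in the theory of wave propagation*, Russian Math. Surveys **51** (1996), no. 1, 1–47.

[Bi] G. Birkhoff, *Extensions of Jentzsch's theorem*, Trans. Amer. Math. Soc. **85** (1957), 219–227.

[Ch] E. W. Cheney, *Introduction to Approximation Theory*, McGraw-Hill, 1966.

[Co] W. A. Coppel, *Disconjugacy*, Lecture Notes in Math. **220**, Springer, 1971.

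[Ka] S. Karlin, *Representation theorems for positive functions*, J. Math. Mech. **12** (1963), 599–617.

[KS] S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*, Interscience, 1966.

[MSh] M. Shapiro, *Topology of the space of nondegenerate curves on $S^n$*, Izv. Ross. Akad. Nauk Ser. Mat. **57** (1993), 106–126.

[Po] G. Pólya, *On the mean-value theorem corresponding to a given linear homogeneous differential equation*, Trans. Amer. Math. Soc. **24** (1922), 312–324.

[Sh] B. Shapiro, *Discriminants of convex curves are homeomorphic*, Proc. Amer. Math. Soc. **126** (1998), 1923–1930; arXiv:dg-ga/9608007.
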